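\documentclass{article}
\usepackage[text={6.75in,9.5in},centering,letterpaper]{geometry}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\title{Stationary multi-front patterns in Allen-Cahn equations with exponentially
localized topographies: the sharp decay threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A weak spatial heterogeneity can balance the mutual attraction of Allen-Cahn fronts and so
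create stationary multi-front patterns. For a topography whose slope decays like
$e^{-\mu\sqrt2|x|}$, Bastiaansen, Doelman and Kaper found up to $(K+1)N-1$ stationary
$N$-front patterns, where $K$ is the number of zeroes of a Melnikov function, under the
restriction $\mu<1-2^{-1/(N-1)}$. In this article, we remove this restriction and identify
the true threshold. In the first part, we reduce the existence and stability problems to an
exact system for the front positions, in which every force is known up to a small relative
error. In the second part, we solve this system. The count $(K+1)N-1$ holds for all
$0<\mu\le1$, and for all $N$ at one and the same amplitude of the heterogeneity. For $\mu>1$,
there is no $N$-front pattern with $N\ge3$. The classification covers all bounded stationary
solutions with $N$ zeroes, allows the two tails to decay at different rates, and gives the
exact number of unstable eigenvalues of every pattern.
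\end{abstract}

{\bf Highlights}
\begin{itemize}
\item Stationary patterns with any number of fronts exist up to and including the decay rate $\mu=1$
\item Faster decay leaves room for at most two fronts
\item The smallness condition on the heterogeneity does not depend on the number of fronts
\item Each $N$-front pattern has exactly $N-1$ or $N$ unstable eigenvalues
\end{itemize}

\section{Introduction}

Fronts are the building blocks of patterns in bistable reaction-diffusion equations. In a
homogeneous medium, neighboring Allen-Cahn fronts attract each other with a force that is
exponentially small in their distance \cite{CP,FH}, and no finite collection of two or more
fronts on the line can be at rest. The media that occur in applications are rarely
homogeneous. In dryland ecosystems, for instance, the terrain enters the model through its
slope and its curvature \cite{BD}. Even a weak effect of this kind can compete with an
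exponentially small force.

In this article, we study this competition in the equation
\begin{equation}\label{eq:PDE}
U_t=U_{xx}+U-U^3+\eps\left(H'(x)U_x+H''(x)U\right),\qquad x\in\R,\quad 0<\eps\ll1,
\end{equation}
with an exponentially localized topography $H$. Bastiaansen, Doelman and Kaper \cite{BDK}
derived the leading order equations
\begin{equation}\label{eq:ODE}
\frac{d\psi_j}{d\tau}=-\eps\cS(\psi_j)+16\left(e^{-(\psi_{j+1}-\psi_j)}-e^{-(\psi_j-\psi_{j-1})}\right)
\end{equation}
for the rescaled front positions $\psi_1<\dots<\psi_N$, where $\cS$ is the Melnikov function
\eqref{eq:S}. Their main result on localized topographies, \cite[Theorem 5.3]{BDK}, concerns
slopes $H'$ that decay like $e^{-\mu\sqrt2|x|}$ and Melnikov functions with $K$ simple zeroes.
It states that for $N\ge2$ there are $(K+1)N-1$, $K$ or $0$ stationary $N$-front patterns,
according to whether two, one or none of the tails of $H$ push fronts outward, and that these
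patterns are unstable. The first two counts are obtained for
\begin{equation}\label{eq:mustar}
0<\mu<\mu_*(N)=1-2^{-1/(N-1)}.
\end{equation}
The reason for \eqref{eq:mustar} is that \eqref{eq:ODE} carries an additive error of size
$\cO(\eps^2)$, while the forces on the outermost fronts are in general much smaller than that.
Since $\mu_*(2)=\frac12$ and $\mu_*(N)\to0$, a given topography is covered for finitely many
$N$ only, and for no $N\ge2$ if $\mu\ge\frac12$. The range $\mu\ge\mu_*(N)$ is explicitly left
open in \cite{BDK}. This leads to two questions. {\it For which decay rates does the count
hold?} {\it Can one topography, at one fixed amplitude $\eps$, support stationary patterns
with any number of fronts?}

To answer them, we first remove the heterogeneity from the background state by an exact
change of variables (Sec.~\ref{sec:zero}). We then study a single front (Sec.~\ref{sec:one})
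and the interaction of neighboring fronts (Sec.~\ref{sec:int}). The outcome is an exact
version of the equilibrium equations of \eqref{eq:ODE}, in which the errors are small
{\it relative} to the forces; see Theorems~\ref{th:red} and~\ref{th:index}. No ansatz on the
shape of the solution is made.

In Sec.~\ref{sec:N}, we present the main result, Theorem~\ref{th:main}. It shows that the
counts of \cite{BDK} hold for all $0<\mu\le1$, all $N$, and all $\eps<\eps_0$, with $\eps_0$
independent of $N$. The threshold $\mu=1$ is sharp: for $\mu>1$, there are no $N$-front
patterns with $N\ge3$ (Lemma~\ref{lem:fast}). The theorem also covers tails with different
rates, for which the new count $K+1$ appears, and it refines instability to an exact Morse
index. The front positions are given in Corollary~\ref{cor:pos}; at $\mu=1$ they form a tower
of exponentials. We close with a short discussion, and two appendices contain the longer
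proofs.

\begin{remark}
Stationary multi-fronts in spatially periodic systems have been constructed by Bengel and
de Rijk \cite{BdR} by concatenating nondegenerate stationary fronts, and an exact phase
reduction for single fronts in periodic media is given in \cite{DLX}. These results do not
apply here, since at most one front of our patterns lies near a position where it could rest
on its own. For slowly varying coefficients, see \cite{ACH,Nak}. The closest analogue of our
uniformity in $N$ is the existence of positive solutions with arbitrarily many bumps for
nonlinear Schr\"odinger equations with a small potential that decays at a strictly smaller
exponential rate than the ground state \cite{CPS,AW}. Those solutions are found
variationally, without a count.
\end{remark}

\begin{remark}
Several of our tools are classical. Division by the background state is the device of
Lassoued and Mironescu \cite{LM}. Gluing solutions of one sign at their zeroes goes back to
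Nehari \cite{Neh}, and underlies the construction of Carr and Pego \cite{CP}. The reduction to
jump conditions and to a tridiagonal stability matrix is in the spirit of \cite{Lin,San}. The
list of patterns for small $\mu$, their leading order positions, and the tail behavior of
$\cS$ for $\mu\neq1$ are due to \cite{BDK}, where it is also noted that \eqref{eq:ODE} has no
two-front equilibria with a pinned front if $\mu>1$. Our contribution lies in the relative
$C^1$ estimates, and in an induction over the fronts whose constants do not depend on $N$.
\end{remark}

\subsection{Localized topographies and the zero-front state}\label{sec:zero}

We set $\xi=\sqrt2x$, $h(\xi)=H'(\xi/\sqrt2)/\sqrt2$ and $f(u)=\frac12(u-u^3)$. Stationary
solutions of \eqref{eq:PDE} then satisfy
\begin{equation}\label{eq:u}
u''+\eps(hu)'+f(u)=0 .
\end{equation}
By an {\it $N$-front pattern} we mean a bounded solution of \eqref{eq:u} that has exactly
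$N\ge1$ zeroes, its {\it fronts}, and is negative near $-\infty$. (The solutions that are
positive near $-\infty$ follow by $u\mapsto-u$.) The unperturbed front is
$q(\xi)=\tanh(\xi/2)$, and the Melnikov function of \cite{BDK} is
\begin{equation}\label{eq:S}
\cS(\psi)=\int_\R h(\psi+\xi)W(\xi)\,d\xi,\qquad
W=q^2(1-q^2)=\frac{4e^{\xi}(1-e^\xi)^2}{(1+e^\xi)^4}.
\end{equation}
Throughout, we assume that $H\in C^2(\R)$, that $H''$ is bounded, and that each of the tails at
$\pm\infty$ is of one of the following two types.

$\bullet$ The tail is {\it slow} if $e^{\mu_\pm|\xi|}h(\xi)\to h_\pm\neq0$ as
$\xi\to\pm\infty$, for some $\mu_\pm\in(0,1]$. We then put $\nu_\pm=\mu_\pm$. A slow tail with
$\mu_\pm=1$ is called {\it critical}.

$\bullet$ The tail is {\it fast} if $e^{\pm\xi}h(\xi)$ is bounded and integrable. We then put
$\nu_\pm=1$ and $h_\pm=\int_\R e^{\pm\xi}h\,d\xi$.

Tails with a rate $\mu>1$ are fast, and so are Gaussian tails and tails that vanish
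identically. We call a tail {\it repelling} if $\pm h_\pm<0$ and {\it attracting} if
$\pm h_\pm>0$, and we write $\nu=\min\{\nu_-,\nu_+\}$.

The positive constants $C$ and $c$, the constants in $\cO(\cdot)$, and the smallness required
of $\eps$ depend only on $H$. They never depend on $N$ or on front positions. We write
$A\asymp B$ if $cB\le A\le CB$. Replacing $H(x)$ by $H(-x)$ exchanges left and right, and we
refer to this as {\it reflection}.

For $\pm\xi\ge0$, we define the weight $m(\xi)=e^{-\nu_\pm|\xi|}$, except that
$m(\xi)=(1+|\xi|)e^{-|\xi|}$ on the side of a critical tail. With $g(\xi)=\frac12e^{-|\xi|}$,
the Green's function of $1-\partial_\xi^2$, we have
\begin{equation}\label{eq:m}
0<m\le1,\qquad m\in L^1(\R),\qquad m(\xi+\zeta)\le e^{|\zeta|}m(\xi),\qquad
|h|+g*|h|+g*m^2\le Cm .
\end{equation}
The third property holds because $|(\log m)'|\le1$, and it implies
$g*m^2\le\|m\|_{L^1}m$. The bound on $g*|h|$ for $\xi\ge0$ follows from
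$|h(\zeta)|\le C\min\{1,e^{-\mu_+\zeta}\}$ if the right tail is slow, and from
$g(\xi-\zeta)\le e^{\zeta-\xi}$ if it is fast. The case $\xi\le0$ follows by reflection.

\begin{lemma}\label{lem:w}
For small $\eps$, equation \eqref{eq:u} has a solution $w$ with $|w-1|+|w'|\le C\eps m$. The
function $B=3w'/w+\eps h$ has a bounded continuous derivative, and
\begin{equation}\label{eq:B}
|B-\eps B_1|\le C\eps^2(m^2+g*m^2),\qquad B_1=3\,g*h-2h .
\end{equation}
\end{lemma}

{\bf Proof.} With $w=1+\omega$ and $n(\omega)=\frac32\omega^2+\frac12\omega^3$, we write
\eqref{eq:u} as $\omega=\eps g'*(hw)-g*n(\omega)$. By \eqref{eq:m} and $|g'|=g$, the right hand
side is a contraction on a ball of radius $C\eps$ in the space of continuous functions with
norm $\sup|\omega|/m$. Differentiation gives
\[
w'=\eps\big(g*(hw)-hw\big)-g'*n(\omega)=\eps(g*h-h)+\cO\big(\eps^2(m^2+g*m^2)\big).
\]
This yields the estimates, and the first identity shows that $w''$ is bounded and continuous.
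\hfill$\Box$

The functions $\pm w$ are the background states of \cite{BDK}. We now introduce
\[
u=wv,\qquad y=y(\xi)=\int_0^\xi w,\qquad b(y)=B(\xi)/w(\xi).
\]
Since $f(wv)-vf(w)=w^3f(v)$, every function $v$ satisfies
\begin{equation}\label{eq:conj}
u_{\xi\xi}+\eps(hu)_\xi+f(u)=w^3\left(v_{yy}+bv_y+f(v)\right).
\end{equation}
Hence \eqref{eq:u} is equivalent to
\begin{equation}\label{eq:v}
v''+b(y)v'+f(v)=0 .
\end{equation}
Here $|y(\xi)-\xi|\le C\eps$ on $\R$, $|b|\le C\eps m$, and $b'$ is bounded and continuous. We
also put $a(y)=\exp\int_0^yb=1+\cO(\eps)$. The advantage of \eqref{eq:v} is that $v=\pm1$ are
exact solutions, so that the heterogeneity is felt only where $v$ varies. From now on, $s$
and $t$ denote positions on the $y$-axis.

\section{A single front in the inhomogeneous medium}\label{sec:one}

In this section, we place a front at an arbitrary position $s$ and measure by how much it
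fails to be stationary. We then show that this quantity follows $\eps\cS(s)$ arbitrarily far
into the tails.

\subsection{The exact splitting function}

We use the local coordinate $r=y-s$. A dot denotes $\partial_s$ at fixed $r$.

\begin{lemma}\label{lem:one}
For small $\eps$ and all $s\in\R$, there is a continuous function $\Phi_s(r)=q(r)+z(r;s)$ that
has the sign of $r$ and solves \eqref{eq:v} on each of the half-lines $r\ge0$ and $r\le0$. On
each half-line it is $C^1$ in $s$, and
\begin{equation}\label{eq:z}
|z|+|z'|+|\dot z|+|\dot z'|\le C\eps\,m(s)^{3/4}e^{-|r|/4}.
\end{equation}
Let $p_\pm(s)=\Phi_s'(0\pm)$. The splitting function $M=p_+-p_-$ satisfies
\begin{equation}\label{eq:M}
|M-\eps\cS|+|M'-\eps\cS'|\le C\eps^2m,\qquad |M|\le C\eps m\qquad\text{on }\R .
\end{equation}
\end{lemma}

{\bf Proof.} We work on $r\ge0$; on $r\le0$, the function $\Phi_s$ is defined by reflection and
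a change of sign. We write $b$ for $b(s+r)$ and put $\|\chi\|=\sup_{r\ge0}e^{r/4}|\chi(r)|$. The
decaying solution of $z''+f'(q)z=-\chi$, $z(0)=0$, is
\[
(\cG\chi)(r)=q'(r)\int_0^rq'(\sigma)^{-2}\int_\sigma^\infty q'(\rho)\chi(\rho)\,d\rho\,d\sigma,
\qquad (\cG\chi)'(0)=2\int_0^\infty q'\chi .
\]
As $q'\asymp e^{-r}$ and $|q''|\le q'$, we have $\|\cG\chi\|+\|(\cG\chi)'\|\le C\|\chi\|$. An
integration by parts in the inner integral shows that $\cG(\chi')$ obeys the same bound in
terms of $\|\chi\|$. We have to solve
\begin{equation}\label{eq:zfix}
z=\cG\left[b(q'+z')+f(q+z)-f(q)-f'(q)z\right].
\end{equation}
By \eqref{eq:m}, $m(s+r)\le m(s+r)^{3/4}\le m(s)^{3/4}e^{3r/4}$, so that
$\|bq'\|\le C\eps m(s)^{3/4}$. The right hand side of \eqref{eq:zfix} is therefore a contraction
on a ball of radius $C\eps m(s)^{3/4}$ in the space of $C^1$ functions with
$e^{r/4}(|z|+|z'|)\to0$, normed by $\|z\|+\|z'\|$. It is $C^1$ in $(s,z)$ because $b'$ is
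bounded and continuous. Thus the fixed point is $C^1$ in $s$, and
\[
\dot z=\cG\left[b'\Phi_s'+b\dot z'+(f'(\Phi_s)-f'(q))\dot z\right].
\]
The differential equation for $z$ gives $\|z''\|\le C\eps m(s)^{3/4}$. Writing
$b'\Phi_s'=(b\Phi_s')'-b\Phi_s''$, we obtain the rest of \eqref{eq:z}. The sign of $\Phi_s$
follows from $|z|\le C\eps\min\{r,1\}$.

Next, we evaluate $z'(0)$ and $\dot z'(0)$ by the formula for $(\cG\chi)'(0)$. We use
\eqref{eq:z} and $|bq'|\le C\eps m(s)$, and we integrate the term $\int q'b'z'$ by parts. With
$Q=2q'^2$, the result is
\[
p_+=\tfrac12+\int_0^\infty bQ\,dr+\cO(\eps^2m(s)^{3/2}),\qquad
p_+'=\int_0^\infty b'Q\,dr+\cO(\eps^2m(s)^{3/2}).
\]
The same formulas hold for $p_-$, with $\int_0^\infty$ replaced by $-\int_{-\infty}^0$. Since
$b\,dy=B\,d\xi$, we find
\begin{equation}\label{eq:M0}
|M-M_0|+|M'-M_0'|\le C\eps^2m^{3/2},\qquad M_0(s)=\int_\R B(\xi)\,Q(y(\xi)-s)\,d\xi .
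\end{equation}
The function $Q$ and its derivatives are $\cO(e^{-2|r|})$. Hence, replacing $y(\xi)$ by $\xi$
and $B$ by $\eps B_1$ changes $M_0$ and $M_0'$ by $\cO(\eps^2m(s))$. Finally,
$Q=\frac12(1-q^2)^2$ and $(1-\partial^2)(1-q^2)=3Q$. Therefore $3\,g*Q-2Q=W$, that is,
$B_1*Q=\cS$. Together with $|B_1|\le Cm$, this proves \eqref{eq:M}. \hfill$\Box$

\subsection{The tails of the splitting function}

\begin{lemma}\label{lem:tail}
Assume that $h_\pm\ne0$. There is an $R\ge1$ such that, for small $\eps$ and $\pm s\ge R$, both
$\cS(s)$ and $M(s)$ have the sign of $h_\pm$, and
\begin{equation}\label{eq:tail}
|M(s)|\asymp\eps|\cS(s)|\asymp\eps m(s),\qquad
\left|\frac{M'(s)}{M(s)}\pm\nu_\pm\right|\le\frac{\nu}{12}.
\end{equation}
On the side of a slow tail, moreover,
\begin{equation}\label{eq:slow}
1\pm\frac{M'(s)}{M(s)}\ge\frac{c}{|s|}.
\end{equation}
\end{lemma}

{\bf Proof.} By reflection, it suffices to consider $s\to+\infty$. We apply dominated
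convergence to \eqref{eq:S} and to $\cS'(s)=-\int h(s+\xi)W'(\xi)\,d\xi$. For a slow tail with
$\mu_+<1$,
\[
e^{\mu_+s}\big(\cS,\cS'\big)(s)\to(1,-\mu_+)\,h_+\int_\R e^{-\mu_+\xi}W\,d\xi .
\]
The functions $e^{-\xi}W$ and $e^{-\xi}W'$ are bounded and tend to $4$ as $\xi\to-\infty$.
Hence, for a fast tail,
\begin{equation}\label{eq:Sfast}
e^{s}\big(\cS,\cS'\big)(s)\to(4h_+,-4h_+).
\end{equation}
For a critical tail, $e^\xi h$ is bounded and $(e^{-\xi}W)'$ is integrable, so that
\begin{equation}\label{eq:Scrit}
e^s(\cS+\cS')(s)=-\int_\R e^{s+\xi}h(s+\xi)\,(e^{-\xi}W)'\,d\xi\to4h_+,
\qquad\text{and thus}\qquad\cS(s)\sim4h_+se^{-s}.
\end{equation}
In all three cases, $\cS/m$ tends to a nonzero limit with the sign of $h_+$, and
$\cS'/\cS\to-\nu_+$. With \eqref{eq:M}, this proves all claims except \eqref{eq:slow} for a
critical tail.

In that case, let $y_\infty=\int_0^\infty(w-1)=\cO(\eps)$. Then
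$|y(\xi)-\xi-y_\infty|\le C\eps\int_\xi^\infty m$. The functions $m^{3/2}$, $m^2$, $g*m^2$ and
$m(\xi)\int_\xi^\infty m$ are all bounded by $Ce^{-\xi}$ on $\R$. We now replace $y(\xi)$ by
$\xi+y_\infty$ and $B$ by $\eps B_1$ in \eqref{eq:M0}. By \eqref{eq:B}, this gives
\[
(M+M')(s)=\eps(\cS+\cS')(s-y_\infty)+\cO(\eps^2e^{-s}).
\]
By \eqref{eq:Scrit}, $(M+M')/h_+\ge c\eps e^{-s}$ for $s\ge R$, if $R$ is large. As
$0<M/h_+\le C\eps se^{-s}$, we obtain \eqref{eq:slow}. \hfill$\Box$

\section{The interaction of stationary fronts}\label{sec:int}

We now describe how a solution of \eqref{eq:v} passes from one zero to the next. This leads to
exact conditions for the existence and the stability of $N$-front patterns. The assumption
$h_\pm\ne0$ is not needed in this section.

\subsection{Two neighboring fronts}

\begin{lemma}\label{lem:pass}
There are $\eta_0,L_*>0$ such that the following holds for small $\eps$ and all $s\in\R$. Let
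$v$ be the solution of \eqref{eq:v} with $v(s)=0$ and $v'(s)=p_+(s)-\eta$.

(i) If $\eta\le0$, then $v(y)\ge(1+|\eta|/p_+(s))\,\Phi_s(y-s)$ for $y>s$, as long as $v$ exists.

(ii) If $0<\eta\le\eta_0$, then $v$ has a first zero $T(s,\eta)>s$, and
$|T-s-\log(16/\eta)|\le1$.

(iii) If $\Delta=t-s\ge L_*$, then $T(s,\eta)=t$ for exactly one
$\eta=\alpha(s,t)\in(0,\eta_0]$. Denote the corresponding solution by $V_{s,t}$, and let
$\beta(s,t)=p_-(t)-|V_{s,t}'(t)|$. Then $\alpha$ and $\beta$ are positive $C^1$ functions, and
\begin{gather}
\Big|\log\frac{\alpha e^\Delta}{16}\Big|+\Big|\log\frac{\beta e^\Delta}{16}\Big|
+|\partial_t\log\alpha+1|+|\partial_s\log\beta-1|\le C(\eps+e^{-\Delta})^{1/4},\label{eq:ab1}\\
|\partial_s\log\alpha-1|\le C(\eps m(s)+e^{-\Delta})^{1/2},\qquad
|\partial_t\log\beta+1|\le C(\eps m(t)+e^{-\Delta})^{1/2}.\label{eq:ab2}
\end{gather}
\end{lemma}

The proof is given in Appendix~\ref{ap:pass}. Note that there is no upper bound on $\Delta$.
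The weights in \eqref{eq:ab2} matter for critical tails, where the error has to be compared
with the small right hand side of \eqref{eq:slow}.

\subsection{The exact equations for $N$ fronts}

For $y_1<\dots<y_N$ with $y_{j+1}-y_j\ge L_*$, we define
\begin{equation}\label{eq:F}
\cF_j=M(y_j)+\beta(y_{j-1},y_j)-\alpha(y_j,y_{j+1}),\qquad j=1,\dots,N,
\end{equation}
where the $\beta$-term is absent for $j=1$ and the $\alpha$-term is absent for $j=N$.

\begin{theorem}\label{th:red}
For small $\eps$ and all $N\ge1$, taking the zeroes of $v=u/w$ is a bijection from the
$N$-front patterns onto the solutions of $\cF_1=\dots=\cF_N=0$. Every such pattern satisfies
$|u|-w\to0$ as $\xi\to\pm\infty$, and
\begin{equation}\label{eq:gap}
y_{j+1}-y_j\ge|\log\eps|-C .
\end{equation}
\end{theorem}

{\bf Proof.} Given $\mathbf y=(y_1,\dots,y_N)$, let $v_{\mathbf y}$ be equal to
$\Phi_{y_1}(\cdot-y_1)$ on $(-\infty,y_1]$, to $(-1)^{j-1}V_{y_j,y_{j+1}}$ on $[y_j,y_{j+1}]$,
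and to $(-1)^{N-1}\Phi_{y_N}(\cdot-y_N)$ on $[y_N,\infty)$. Its derivative jumps by
$(-1)^{j-1}\cF_j$ at $y_j$. Hence $wv_{\mathbf y}$ is an $N$-front pattern if and only if all
$\cF_j$ vanish. It remains to show that every $N$-front pattern $wv$ is of this form.

Since $v$ is bounded, so are $v'$ and $v''$. As $y\to\infty$, the translates of $v$ accumulate
only on bounded solutions of $v''+f(v)=0$ that do not change sign, that is, on the constants
$0$ and $\pm1$. So $v$ converges to one of these, and $v'\to0$. The limit $0$ is impossible,
because all solutions of $v''+bv'+(\frac12+o(1))v=0$ have infinitely many zeroes. The same
argument applies at $-\infty$. Thus $|v|\to1$ at both ends. The maximum principle now gives
$|v|\le1$, and hence $|v'|\le C$. The function
\[
E=\tfrac18(1-v^2)^2-\tfrac12v'^2
\]
vanishes at $-\infty$ and satisfies $E'=bv'^2$. Therefore $|E|\le C\|b\|_{L^1}\le C\eps$,
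whatever the value of $N$. At the zeroes $y_j$ of $v$, it follows that
$\eta_j=p_+(y_j)-|v'(y_j)|=\cO(\eps)$.

We apply Lemma~\ref{lem:pass} to $(-1)^{j-1}v$ at $s=y_j$. For $j<N$, part (i) gives
$\eta_j>0$, part (ii) gives \eqref{eq:gap}, and part (iii) gives $\eta_j=\alpha(y_j,y_{j+1})$.
For $j=N$, parts (i) and (ii) leave only $\eta_N=0$. By reflection, $v'(y_1)=p_-(y_1)$. Hence
$v=v_{\mathbf y}$. \hfill$\Box$

\subsection{Linear stability}

Let $\mathcal A$ be the linearization of \eqref{eq:PDE} about an $N$-front pattern, acting on
$L^2(\R)$. By \eqref{eq:conj}, $\mathcal A$ is conjugate to
$2w^2(\partial_y^2+b\partial_y+f'(v))$. This operator is self-adjoint with respect to the weight
$aw^{-2}$, and its essential spectrum is $(-\infty,-2]$. The {\it Morse index} of the pattern
is the number of positive eigenvalues of $\mathcal A$.

\begin{theorem}\label{th:index}
For small $\eps$ and every $N$-front pattern, the matrix
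$J_{ij}=a(y_i)|v'(y_i)|\,\partial\cF_i/\partial y_j$ is symmetric. The Morse index equals the
number of negative eigenvalues of $J$, and $\mathcal A$ is invertible if and only if $J$ is.
\end{theorem}

{\bf Proof.} The Morse index and the nullity of $\mathcal A$ are the negative index and the
nullity of the form
\[
\cE(\varphi,\tilde\varphi)=\int_\R a\left(\varphi'\tilde\varphi'-f'(v)\varphi\tilde\varphi\right)dy
\qquad\text{on }H^1(\R).
\]
Let $X_0$ be the subspace of functions that vanish at all $y_j$. If $\varphi=v\chi$ has compact
support away from the $y_j$, then an integration by parts and $f(v)-vf'(v)=v^3$ give
$\cE(\varphi,\varphi)=\int av^2(\chi'^2+\varphi^2)$. By density,
$\cE(\varphi,\varphi)\ge\int av^2\varphi^2$ on $X_0$, so that $\cE$ is positive definite there.

Let $Z_j=\partial v_{\mathbf y}/\partial y_j$, computed away from the zeroes. It solves the
linearized equation there, decays exponentially by \eqref{eq:z}, and has the limit
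$-\delta_{ij}v'(y_i)$ at $y_i$ from both sides. Hence
$H^1=X_0\oplus\operatorname{span}\{Z_1,\dots,Z_N\}$, and this splitting is $\cE$-orthogonal. We
differentiate the jump $(-1)^{i-1}\cF_i$ of $v_{\mathbf y}'$ with respect to $y_j$. As $v''$ is
continuous, we find that $Z_j'$ jumps by $(-1)^{i-1}\partial\cF_i/\partial y_j$ at $y_i$. An
integration by parts then gives $\cE(Z_i,Z_j)=J_{ij}$, and all claims follow. \hfill$\Box$

\section{$N$-front patterns for all exponential decay rates}\label{sec:N}

We first identify the obstruction that a fast tail imposes.

\begin{lemma}\label{lem:fast}
Let $\eps$ be small, and consider an $N$-front pattern with $N\ge2$. If the right tail is fast,
then $y_{N-1}\le-|\log\eps|+C$. If the left tail is fast, then $y_2\ge|\log\eps|-C$. In
particular, if both tails are fast, then there is no $N$-front pattern with $N\ge3$.
\end{lemma}

{\bf Proof.} If the right tail is fast, then $m(y)\le e^{-y}$ on $\R$. By \eqref{eq:ab1},
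$\cF_N=0$ and \eqref{eq:M},
\[
c\,e^{y_{N-1}-y_N}\le\beta(y_{N-1},y_N)=-M(y_N)\le C\eps e^{-y_N}.
\]
This is the first claim, and the second follows by reflection. Together they give
$y_{N-1}<y_2$, so that $N=2$. \hfill$\Box$

This lemma requires no nondegeneracy condition. Our main result shows that, apart from the
signs of the tails, there is no other obstruction. We call a front {\it far} if its distance
to the origin is at least $c|\log\eps|$.

\begin{theorem}\label{th:main}
Consider \eqref{eq:PDE} with a topography as in Sec.~\ref{sec:zero}. Assume that $h_\pm\ne0$ and
that the zeroes $\psi_{*,1},\dots,\psi_{*,K}$ of $\cS$ are simple ($K\ge0$). There is an
$\eps_0>0$, depending only on $H$, such that for all $0<\eps<\eps_0$ and all $N\ge1$ the
following list contains every $N$-front pattern exactly once.

$\bullet$ {\bf Pinned patterns.} These have one front within $\cO(\eps^{\nu/2})$ of
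$\psi_{*,k}$, $n_-$ far fronts on the left and $n_+$ far fronts on the right. There is exactly
one for each $k$ and each pair $n_\pm\ge0$ with $n_-+n_+=N-1$, subject to $n_\pm=0$ unless the
tail at $\pm\infty$ is slow and repelling.

$\bullet$ {\bf Straddling patterns.} These have $n_-$ far fronts on the left, $n_+$ far fronts
on the right, and no others. They occur only if both tails are repelling. In that case, there
is exactly one for each pair $n_\pm\ge1$ with $n_-+n_+=N$, subject to $n_\pm=1$ if the tail at
$\pm\infty$ is fast.

Thus the number $\mathcal N(N)$ of $N$-front patterns is $K$ for $N=1$, and for $N\ge2$ it is
given by
\begin{center}
\upshape
\begin{tabular}{l|ccc}
left tail $\backslash$ right tail & slow, repelling & fast, repelling & attracting\\ \hline
slow, repelling & $(K+1)N-1$ & $K+1$ & $K$\\
fast, repelling & $K+1$ & $1$ if $N=2$, \ $0$ if $N\ge3$ & $0$\\
attracting & $K$ & $0$ & $0$
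\end{tabular}
\end{center}
The linearization about each pattern is invertible. The Morse index is $N$ for the pinned
patterns with $\cS'(\psi_{*,k})<0$, and $N-1$ for all other patterns.
\end{theorem}

For two slow repelling tails, there are $KN$ pinned and $N-1$ straddling patterns. In the
terminology of \cite{BDK}, the straddling patterns extend the critical points of the first
kind, and the pinned patterns extend those of the second, third and fourth kinds. The proof
solves the equations $\cF_j=0$ one at a time, starting from the outermost fronts. Its key
point is that the total pull of all fronts beyond a given front is small compared with the
local strength $\eps m$ of the topography, however many fronts there are. The proof also
locates the fronts.

\begin{corollary}\label{cor:pos}
In the setting of Theorem~\ref{th:main}, let $\xi=\psi$ be a far front, and let $D$ be its
distance to the next front in the direction of the origin. Then
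\begin{equation}\label{eq:pos}
16e^{-D}=\eps|\cS(\psi)|\left(1+\cO(\eps^{\nu/4})\right).
\end{equation}
In particular, let $\psi^{(0)}$ be a pinned front, and let $\psi^{(1)}<\psi^{(2)}<\cdots$ be the
fronts to its right. Then, as $\eps\to0$, uniformly in $j\ge1$ and $N$,
\[
\psi^{(j)}=\frac{(1-\mu_+)^{-j}-1}{\mu_+}\big(|\log\eps|+\cO(1)\big)\quad\text{if }\mu_+<1,
\qquad
\psi^{(j)}=\frac{4+o(1)}{|h_+|\,\eps}\,\exp\psi^{(j-1)}\quad\text{if }\mu_+=1 .
\]
If both tails are fast and repelling, then the two-front pattern has its fronts at
$\log(\eps|h_+|/4)+o(1)$ and $-\log(\eps|h_-|/4)+o(1)$.
\end{corollary}

Theorem~\ref{th:main} and Corollary~\ref{cor:pos} are proved in Appendix~\ref{ap:main}.

As an example, we take the hill $H(x)=\sech^2(\mu x/\sqrt2)$ of \cite{BDK}. For $\mu\le1$, both
tails are slow and repelling. The computations in \cite{BDK} give $K=1$ for
$\mu<\mu_{\rm PF}\approx0.722$ and $K=3$ for $\mu_{\rm PF}<\mu\le1$. With these values,
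Theorem~\ref{th:main} yields $2N-1$ and $4N-1$ patterns, respectively, for every $N$. The
second range lies entirely outside \eqref{eq:mustar}. For $\mu>1$, both tails are fast, and an
integration by parts gives $h_\pm=\mp\int e^{\pm\xi}H(\xi/\sqrt2)\,d\xi$, so that they are again
repelling. There is then exactly one two-front pattern, and there is no $N$-front pattern with
$N\ge3$. (The simplicity of the zeroes of $\cS$ is used only for pinned patterns, and is not
needed for this conclusion.) The same holds for a Gaussian hill, and for every nonzero
$H\ge0$ of class $C^2$ with compact support.

\section{Discussion}

We have shown that the bound $\mu_*(N)$ in \eqref{eq:mustar} does not mark a change in the set
of stationary patterns of \eqref{eq:PDE}. The change takes place at $\mu=1$, for all $N$ at
once. We end with the reason for this, and with the limits of our analysis.

{\bf The origin of the threshold.} The outermost front, at $t$, is pulled inward by its
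neighbor at $s$ with a force of size $e^{s-t}$, and it is pushed outward with a force of size
$\eps m(t)$. For a slow tail, $e^tm(t)$ is unbounded, so a balance can be found however far out
the neighbor is. A further front can therefore always be added. For a fast tail, $e^tm(t)$ is
constant. The balance then fixes $s$ instead of $t$, and it places the neighbor on the opposite
side of the topography.

{\bf Other heterogeneities.} We have used that $h$ is integrable and that \eqref{eq:PDE} is odd
in $U$. We have not treated algebraic tails, for which we refer to \cite[Corollary 5.4]{BDK}.
For these, the forces on successive fronts are comparable, and the induction in
Appendix~\ref{ap:main} does not apply. For a fast tail with $h_\pm=0$,
Theorems~\ref{th:red} and~\ref{th:index} and Lemma~\ref{lem:fast} remain valid, but
\eqref{eq:M} no longer determines the sign of $M$ in that tail, and we do not obtain a count.

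{\bf Front dynamics.} Our results concern equilibria and their linearizations. They do not
validate \eqref{eq:ODE} as an evolution equation. It would be interesting to obtain relative
error estimates for moving fronts as well, since these would bear on the traveling trains of
fronts discussed in \cite{BDK}.

\appendix

\section{The passage from one zero to the next}\label{ap:pass}

In this appendix, we prove Lemma~\ref{lem:pass}. We use the coordinate $r=y-s$, and we write
$b$ for $b(s+r)$ and $\Phi=q+z$ for $\Phi_s$. We need the following linear estimate. Suppose that
\[
\varphi''+b\varphi'+P\varphi=\chi_0+\chi_1'\quad\text{on }[r_0,r_1],\qquad
\int_{r_0}^{r_1}|P+1|\le C,
\]
and let $[\varphi]=|\varphi|+|\varphi'-\chi_1|$. Then
\begin{equation}\label{eq:gron}
e^{-r}[\varphi](r)\le C\Big(e^{-r_0}[\varphi](r_0)
+\int_{r_0}^re^{-\sigma}(|\chi_0|+|\chi_1|)\,d\sigma\Big),\qquad r_0\le r\le r_1 .
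\end{equation}
Indeed, with $\zeta=\varphi'-\chi_1$ we have $\varphi'=\zeta+\chi_1$ and
$\zeta'=\varphi-(P+1)\varphi-b\zeta-b\chi_1+\chi_0$. The solution operator of $\varphi'=\zeta$,
$\zeta'=\varphi$ has norm $e^r$. So \eqref{eq:gron} follows from variation of constants and
Gronwall's inequality.

{\bf Step 1: $\eta\le0$.} If $\eta=0$, then $v=\Phi$. If $\eta<0$, then $v/\Phi$ starts from the
value $1+|\eta|/p_+>1$, and
\[
\big(a\Phi^2(v/\Phi)'\big)'=\tfrac12\,a\,v\,\Phi\,(v^2-\Phi^2).
\]
As $\Phi^2(v/\Phi)'=v'\Phi-v\Phi'$ vanishes at $r=0$, the ratio $v/\Phi$ increases. This proves
(i). From now on, $0<\eta\le\eta_0$ with $\eta_0$ small, $\ell=\log(16/\eta)$ and $I=[0,\ell+1]$.
Note that $\eta e^r\le16e$ on $I$.

{\bf Step 2: the homogeneous equation.} The solution of $v_0''+f(v_0)=0$ with $v_0(0)=0$ and
$v_0'(0)=\frac12-\eta$ is
\[
v_0(r)=\sqrt{\frac{2k^2}{1+k^2}}\;\sn\Big(\frac{r}{\sqrt{2(1+k^2)}},k\Big),\qquad
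\eta=\frac{(1-k)^2}{2(1+k^2)},\quad 0<k<1 .
\]
Its first positive zero is $L_0=2\sqrt{2(1+k^2)}\,\mathbf K(k)$, where $\mathbf K$ is the
complete elliptic integral of the first kind. The standard expansion
$\mathbf K(k)=\log(4/k')+\cO(k'^2|\log k'|)$, $k'^2=1-k^2$, gives $L_0=\ell+\cO(\eta^{1/4})$.
Let $d_0=q-v_0$ and $Y=\frac12(1-v_0^2)-v_0'$. Then
\[
Y'=v_0Y,\quad Y(0)=\eta,\qquad d_0'=Y-\tfrac12(q+v_0)d_0,\quad d_0(0)=0 .
\]
We have $|v_0|<1$ and $|v_0'|\le\frac12$, and hence $q+v_0\ge0$ on $I$. It follows that $|d_0|$
and $|d_0'|$ are at most $\eta e^r$ on $I$.

{\bf Step 3: the position of the zero.} The difference $d=\Phi-v$ satisfies
\begin{equation}\label{eq:d}
d''+bd'+f(\Phi)-f(\Phi-d)=0,\qquad d(0)=0,\quad d'(0)=\eta .
\end{equation}
Hence $\varphi=d-d_0$ has zero initial data and solves
\[
\varphi''+b\varphi'+P\varphi=-bd_0'+\cO(|z||d_0|),\qquad
P=\int_0^1f'(\Phi-d_0-\theta\varphi)\,d\theta .
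\]
As long as $|\varphi|\le\eta e^r$, we have $|P+1|\le C(|1-\Phi|+\eta e^r)$, which has a bounded
integral over $I$. Since $\int(|b|+|z|)\le C\eps$, estimate \eqref{eq:gron} then gives
$|\varphi|+|\varphi'|\le C\eps\eta e^r$. For small $\eps$, this bound therefore holds on all of
$I$. Consequently,
\begin{equation}\label{eq:dbound}
|d|+|d'|+|d''|\le C\eta e^r\ \text{ on }I,\qquad\|v-v_0\|_{C^1(I)}\le C\eps,\qquad
\int_I|f'(v)+1|\le C .
\end{equation}
We have $|v_0'|\ge\frac14$ wherever $|v_0|\le\frac12$. So $v$ has a first positive zero
$L=T-s$, which is $C^1$ in $(s,\eta)$, and
\begin{equation}\label{eq:L}
L=\log(16/\eta)+\cO(\eps+\eta^{1/4}),\qquad v'(L)=-\tfrac12+\cO(\eps+\eta).
\end{equation}
This proves (ii).

{\bf Step 4: derivatives.} Let $\gamma=\eta+\eps m(s)$. We claim that
\begin{equation}\label{eq:T}
\partial_sT=1+\cO(\eps),\qquad\partial_sT+\eta\,\partial_\eta T=\cO(\gamma^{1/2}).
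\end{equation}
Put $d_1=\eta\partial_\eta d$ and $\Theta=d'-\dot d-d_1$. Differentiating $v(L)=0$, we obtain
\begin{equation}\label{eq:Tid}
v'(L)(\partial_sT-1)=(\dot d-\dot z)(L),\qquad
v'(L)(\partial_sT+\eta\,\partial_\eta T)=(\Phi'-\dot z-\Theta)(L).
\end{equation}
Let $\cL=\partial_r^2+b\partial_r+f'(v)$, to which \eqref{eq:gron} applies by \eqref{eq:dbound}.
With $\Lambda=f'(\Phi)-f'(v)=\cO(\eta e^r)$, equation \eqref{eq:d} gives
\[
\cL d_1=0,\qquad\cL d=\cO(d^2),\qquad\cL\dot d=-(bd')'+bd''-\Lambda\dot z,\qquad
\cL\Theta=-\Lambda(\Phi'-\dot z).
\]
Both $d-d_1$ and $\dot d$ have zero initial data. By \eqref{eq:gron} and \eqref{eq:z},
\begin{align}
|d-d_1|+|d'-d_1'|&\le C\eta^2e^{2r},\label{eq:d1}\\
|\dot d|+|\dot d'|&\le C\eta e^r\Big(\sup_{[0,r]}|b|+\int_0^r|b|+\eps m(s)^{3/4}\Big).\label{eq:ddot}
\end{align}
In particular $\dot d(L)=\cO(\eps)$, which proves the first part of \eqref{eq:T}.

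For the second part, let $r_*=\frac12\log(1/\gamma)\in(0,L)$. Note that
$\eps m(s)^{3/4}\le\gamma^{3/4}$, and that $|b|\le C\gamma e^r$ by \eqref{eq:m}. On $[0,r_*]$,
the quantities $|b|$, $\int_0^r|b|$, $|d|$ and $|z|$ are therefore all $\cO(\gamma^{1/2})$.
On this interval, \eqref{eq:d} gives
\[
(d'-d)'+(d'-d)=d''-d=\cO\big((|b|+|1-\Phi|+|d|)\,\eta e^r\big)
=\cO\big(\eta(1+\gamma^{1/2}e^r)\big)=\cO(\eta).
\]
Hence $d'-d$ and its derivative are $\cO(\eta)$ at $r_*$. By \eqref{eq:d1} and \eqref{eq:ddot},
the same is true of $d-d_1$ and $\dot d$, and thus of $\Theta$. We apply \eqref{eq:gron} to
$\Theta$ on $[r_*,L]$ and find
\[
|\Theta(L)|\le C\eta e^L\Big(e^{-r_*}+\int_{r_*}^\infty
\big(e^{-\sigma}+\gamma^{3/4}e^{-\sigma/4}\big)d\sigma\Big)\le C\gamma^{1/2}.
\]
As $|\Phi'(L)|+|\dot z(L)|\le C\gamma^{3/4}$, the second part of \eqref{eq:T} follows from
\eqref{eq:Tid}.

{\bf Step 5: inversion.} By \eqref{eq:T}, $\eta\partial_\eta T=-1+\cO(\eps+\gamma^{1/2})<0$. By
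(ii), $T(s,\cdot)$ thus maps $(0,\eta_0)$ bijectively onto an interval that contains
$[s+L_*,\infty)$, if $L_*$ is large. The inverse $\alpha$ is $C^1$, with
\[
\partial_t\log\alpha=\frac1{\eta\partial_\eta T},\qquad
\partial_s\log\alpha=1-\frac{\partial_sT+\eta\partial_\eta T}{\eta\partial_\eta T}.
\]
Since $\eta\asymp e^{-\Delta}$, the estimates for $\alpha$ in \eqref{eq:ab1} and \eqref{eq:ab2}
follow from \eqref{eq:L} and \eqref{eq:T}. Finally, \eqref{eq:L} gives
$|\beta|\le C(\eps+e^{-\Delta})\le\eta_0$, after increasing $L_*$. Read from right to left,
$V_{s,t}$ solves the reflected problem with $\eta=\beta$, and it returns to zero. By (i),
$\beta>0$. Hence $\beta(s,t)$ is the function $\alpha$ of the reflected problem, evaluated at
$(-t,-s)$. This gives the estimates for $\beta$. \hfill$\Box$

\section{The proofs of Theorem \ref{th:main} and Corollary \ref{cor:pos}}\label{ap:main}

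Let $\kappa=\nu/2$. We fix $R$ as in Lemma~\ref{lem:tail}, and so large that $2R\ge L_*$ and
that the right hand sides of \eqref{eq:ab1} and \eqref{eq:ab2} are at most $\nu/12$ for
$\Delta\ge2R$ and small $\eps$. Constants may now depend on $R$, which itself depends only on
$H$. From the definition of $m$,
\begin{equation}\label{eq:mdecay}
m(t)\le Cm(s)e^{-\kappa(t-s)}\qquad\text{for }t\ge s\ge-R .
\end{equation}
A {\it chain} of length $n\ge1$ attached to $s\ge-R$ is a tuple $R<t_1<\dots<t_n$ such that,
with $t_0=s$,
\[
t_j-t_{j-1}\ge L_*,\qquad M(t_j)+\beta(t_{j-1},t_j)-\alpha(t_j,t_{j+1})=0\qquad(j=1,\dots,n),
\]
where the $\alpha$-term is absent for $j=n$. We put $\Pi_0\equiv0$ for every type of tail.

\begin{lemma}\label{lem:chain}
Let the right tail be slow and repelling, and let $\eps$ be small. For every $n\ge1$ and every
$s\ge-R$, there is exactly one chain of length $n$ attached to $s$. Its first point
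$t_1=\tau_n(s)$ is $C^1$ in $s$, and the function $\Pi_n(s)=\alpha(s,\tau_n(s))>0$ satisfies
\begin{equation}\label{eq:Pi}
\Pi_n(s)+|\Pi_n'(s)|\le(\eps m(s))^{1+\kappa}.
\end{equation}
Moreover,
\begin{equation}\label{eq:pivot}
\partial_t\left[M(t)+\beta(s,t)-\Pi_{n-1}(t)\right]<0\qquad\text{at }t=\tau_n(s).
\end{equation}
\end{lemma}

{\bf Proof.} We use induction on $n$, noting that $\Pi_0$ satisfies \eqref{eq:Pi}. The points
$t_2,\dots,t_n$ must form the unique chain of length $n-1$ attached to $t_1$. Since $M<0$ on
$[R,\infty)$, the remaining condition is that $t=t_1$ is a zero of
\[
G(s,t)=\log\big(|M(t)|+\Pi_{n-1}(t)\big)-\log\beta(s,t),\qquad t\ge\max\{R,s+L_*\}.
\]
By \eqref{eq:tail}, \eqref{eq:ab1} and the induction hypothesis,
\[
G=\Delta+\log(\eps m(t))+\cO(1),\qquad\Delta=t-s .
\]
At the left endpoint we have $\Delta\le2R$, so that $G<0$ for small $\eps$. Since the tail is
slow, $G\to\infty$ as $t\to\infty$. Hence $G$ has a zero, and every zero satisfies
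\begin{equation}\label{eq:bal}
e^{-\Delta}\asymp\eps m(t).
\end{equation}
At a zero, \eqref{eq:ab2}, \eqref{eq:slow} and the induction hypothesis therefore give
\[
\partial_tG=1+\frac{M'(t)}{M(t)}+\cO\big((\eps m(t))^\kappa\big)
\ge\frac ct-C(\eps m(t))^\kappa\ge\frac{c}{2t},
\]
where we used that $t\,m(t)^\kappa$ is bounded and that $\eps$ is small. As the derivative is
positive at every zero, there is only one zero $\tau_n(s)$. It is $C^1$ in $s$, with
$|\tau_n'|\le Ct$ because $|\partial_sG|\le C$. The left hand side of \eqref{eq:pivot} equals
$-\beta\,\partial_tG$, and is thus negative.

It remains to recover \eqref{eq:Pi}. From \eqref{eq:bal} and \eqref{eq:mdecay}, we obtain
\[
\Delta\ge|\log\eps|+\kappa t-C,\qquad e^{-(1-\kappa)\Delta}\le C\eps m(s).
\]
In particular $t\le C\Delta$. Hence, by \eqref{eq:ab1} and \eqref{eq:ab2},
\[
\Pi_n+|\Pi_n'|\le C\Delta e^{-\Delta}
=C\Delta e^{-\kappa^2\Delta}\big(e^{-(1-\kappa)\Delta}\big)^{1+\kappa}
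\le C\Delta e^{-\kappa^2\Delta}(\eps m(s))^{1+\kappa}.
\]
The factor $C\Delta e^{-\kappa^2\Delta}$ is at most $1$ for small $\eps$. The only bound on
$\Pi_{n-1}$ that we have used is \eqref{eq:Pi}, which is the same for all $n$. So neither the
constants nor the smallness conditions on $\eps$ depend on $n$. \hfill$\Box$

We now write $\Pi_n^+$ for $\Pi_n$. By reflection, a slow repelling left tail carries a unique
left chain of length $n$ attached to any $s\le R$. We denote by $\Pi_n^-(s)$ the $\beta$-term
that this chain contributes to the equation at $s$. It satisfies \eqref{eq:Pi}, and the
reflected form of \eqref{eq:pivot} is again a negative derivative, because reflection changes
the signs of both the $\cF_j$ and the positions.

{\bf The proof of Theorem \ref{th:main}.} By Theorem~\ref{th:red}, we have to find all solutions
of $\cF_1=\dots=\cF_N=0$.

{\it Step 1: the possible configurations.} By \eqref{eq:gap}, at most one $y_j$ lies in $[-R,R]$.
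If $N=1$, then $M(y_1)=0$, so that $|y_1|<R$. If $N\ge2$, then $\cF_1=\cF_N=0$ gives
$M(y_1)>0>M(y_N)$. By Lemma~\ref{lem:tail}, the fronts can therefore not all lie in
$(R,\infty)$, nor all in $(-\infty,-R)$. Moreover, $y_N>R$ is possible only if the right tail is
repelling. If in addition $y_{N-1}\ge-R$, then the right tail is slow, by Lemma~\ref{lem:fast}.
The same holds on the left. Let $n_\pm$ be the number of fronts with $\pm y_j>R$. We have shown
that $(n_-,n_+)$ obeys the restrictions stated for pinned patterns if there is a front in
$[-R,R]$, and those stated for straddling patterns otherwise. We now fix such a pair.

{\it Step 2: pinned patterns.} Let $s\in[-R,R]$ be the central front. By Lemma~\ref{lem:chain},
the other fronts are determined by $s$, and the remaining equation is
\begin{equation}\label{eq:pin}
M(s)+\Pi^-_{n_-}(s)-\Pi^+_{n_+}(s)=0 .
\end{equation}
By \eqref{eq:M} and \eqref{eq:Pi}, its left hand side is $\eps(\cS+\cO(\eps^\kappa))$ in
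$C^1[-R,R]$, uniformly in $n_\pm$. All zeroes of $\cS$ are simple and lie in $(-R,R)$. Hence
\eqref{eq:pin} has exactly $K$ solutions $s=\psi_{*,k}+\cO(\eps^\kappa)$, and the derivative of
its left hand side at these points has the sign of $\cS'(\psi_{*,k})$.

{\it Step 3: straddling patterns.} Let $s=-\sigma<-R$ and $t>R$ be the two innermost fronts. The
other fronts are again determined by Lemma~\ref{lem:chain}. The remaining equations are
\begin{equation}\label{eq:str}
M(s)+\Pi^-_{n_--1}(s)-\alpha(s,t)=0,\qquad M(t)+\beta(s,t)-\Pi^+_{n_+-1}(t)=0 .
\end{equation}
Since both tails are repelling, they are equivalent to $G_-=G_+=0$, where
\begin{align*}
G_-(\sigma,t)&=\log\big(|M|+\Pi^-_{n_--1}\big)(-\sigma)-\log\alpha(-\sigma,t)
=\sigma+t+\log(\eps m(-\sigma))+\cO(1),\\
G_+(\sigma,t)&=\log\big(|M|+\Pi^+_{n_+-1}\big)(t)-\log\beta(-\sigma,t)
=\sigma+t+\log(\eps m(t))+\cO(1).
\end{align*}
By \eqref{eq:tail}, \eqref{eq:Pi} and the choice of $R$, we have on $[R,\infty)^2$
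\begin{equation}\label{eq:DG}
|\partial_\sigma G_--(1-\nu_-)|,\quad|\partial_tG_--1|,\quad|\partial_\sigma G_+-1|,\quad
|\partial_tG_+-(1-\nu_+)|\ \le\ \nu/4 .
\end{equation}
Hence the map
\[
(\sigma,t)\mapsto\big(\max\{R,\sigma-G_+\},\ \max\{R,t-G_-\}\big)
\]
is a contraction of $[R,\infty)^2$ in the maximum norm, with constant $1-\nu/2$. Every solution
of \eqref{eq:str} is a fixed point, so there is at most one.

Conversely, at the fixed point we have $G_\pm\ge0$, with $G_+=0$ if $\sigma>R$ and $G_-=0$ if
$t>R$. Suppose that $\sigma=R$. Then $G_-\ge0$ gives $t\ge|\log\eps|-C>R$, so that $G_-=0$. But
then $0\le G_+=G_+-G_-=\log m(t)+\cO(1)$, which is impossible for such $t$ if $\eps$ is small.
The case $t=R$ is excluded in the same way. Thus \eqref{eq:str} has exactly one solution. It
satisfies $m(-\sigma)\asymp m(t)$ and $\sigma+t\ge|\log\eps|-C$. Since
$e^{-|\xi|}\le m(\xi)\le Ce^{-\kappa|\xi|}$, both innermost fronts are far. The fronts of all
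chains, here and in Step 2, are far by \eqref{eq:gap}.

As $|y(\xi)-\xi|\le C\eps$, Steps 1--3 establish the list. The table follows by counting the
admissible pairs $(n_-,n_+)$.

{\it Step 4: the Morse index.} We perform Gaussian elimination on the matrix $J$ of
Theorem~\ref{th:index}, removing the fronts of the chains one by one, from the outside inward.
Up to positive row factors, each Schur complement is the Jacobian of the equations that remain
once the removed fronts have been solved for. Each pivot is therefore a positive multiple of
the derivative in \eqref{eq:pivot}, or of its reflected form, and is negative. By Sylvester's
law of inertia, every front of a chain contributes one negative eigenvalue.

For a pinned pattern, there are $N-1$ such fronts, and the remaining $1\times1$ block has the
sign of $\cS'(\psi_{*,k})$ by Step 2. For a straddling pattern, there are $N-2$ such fronts. The
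left hand sides of \eqref{eq:str} equal $\alpha(e^{G_-}-1)$ and $\beta(1-e^{G_+})$. At the
solution, their Jacobian with respect to $(s,t)$ thus has the determinant
\[
\alpha\beta\left(\partial_\sigma G_-\,\partial_tG_+-\partial_tG_-\,\partial_\sigma G_+\right)
\le\alpha\beta\left((1-\tfrac34\nu)^2-(1-\tfrac14\nu)^2\right)<0,
\]
by \eqref{eq:DG}. So the remaining symmetric $2\times2$ block has one negative and one positive
eigenvalue. In both cases $J$ is invertible, and Theorem~\ref{th:index} gives the stated
indices. \hfill$\Box$

{\bf The proof of Corollary \ref{cor:pos}.} The equation of a far front $t$ on the right, with
inner neighbor $s$, reads $\beta(s,t)=|M(t)|+\Pi_n^+(t)$ for some $n\ge0$. By \eqref{eq:ab1} and
\eqref{eq:gap}, its left hand side is $16e^{-(t-s)}(1+\cO(\eps^{1/4}))$. By \eqref{eq:M},
\eqref{eq:tail} and \eqref{eq:Pi}, its right hand side is $\eps|\cS(t)|(1+\cO(\eps^\kappa))$.
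Passing from $y$ to $\xi$ changes both sides by a factor $1+\cO(\eps)$, because $\cS'/\cS$ is
bounded in the tails. With reflection, this proves \eqref{eq:pos}.

If $\mu_+<1$, then \eqref{eq:pos} gives $(1-\mu_+)\psi^{(j)}=\psi^{(j-1)}+|\log\eps|+\cO(1)$,
which we iterate from $\psi^{(0)}=\cO(1)$. If $\mu_+=1$, we insert \eqref{eq:Scrit} into
\eqref{eq:pos}. For two fast tails, we insert \eqref{eq:Sfast} and its reflection. \hfill$\Box$

\end{document}
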